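# Three-body parameter of dipolar heavy-heavy-light Efimov states beyond the renormalized van der Waals universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the three-body parameter of two heavy dipolar bosons and a resonant light atom analytically within the Born-Oppenheimer model. Oi, Naidon, and Endo observed numerically that the dipole interaction can largely be absorbed into the heavy-heavy scattering length. We obtain a relation that holds at any dipole strength, with no partial-wave cutoff, and evaluate it through third order in the dipole length. The renormalized van der Waals universality turns out to be a partial cancellation between two- and three-body phase shifts. It fails at second order, by an amount that we give explicitly. Near the two-body $d$-wave resonance, one scattering length gives two three-body parameters, whose splitting is of first order. For three Er-Li isotopes, our formulas match the published coupled-channel results to the two digits quoted, whereas the renormalized formula is off by up to about 30%. We also find that the universal limit is approached only linearly in the short-range cutoff.

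## I. Introduction

Two heavy atoms that interact resonantly with a light atom form an infinite series of Efimov states [1,2]. The position of the series is fixed by the three-body parameter. For non-dipolar atoms, this parameter is set by the van der Waals length $r_{\rm vdw}$ and the heavy-heavy scattering length $a^{\rm (HH)}$ [3,4]. In Er-Li mixtures, the dipole length $a_{dd}$ is comparable to $r_{\rm vdw}$, and the partial waves are coupled.

Oi, Naidon, and Endo [5] solved the non-dipolar problem with the quantum defect theory (QDT) [6]. They found numerically that their formula remains a good approximation for dipolar bosons if $a^{\rm (HH)}$ is calculated with the dipole interaction included. They called this the *renormalized van der Waals universality* and left its origin open. They also noted that it fails near a $d$-wave avoided crossing.

Oi and Endo [7] extended the coupled-channel calculations and derived a first-order formula for fermions. Their bosonic results are numerical. These results depart from the renormalized formula in opposite directions for $^{168}$Er and $^{170}$Er, and they have two branches for $^{166}$Er. Analytical solutions exist for a single-channel dipolar Efimov problem in mixed dimensions [8], and for the two-body problem with a partial-wave cutoff [9]. Neither gives the relation between the three-body parameter and $a^{\rm (HH)}$ in three dimensions.

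Here we derive that relation. The bosonic effect starts at second order, where Ref. [5] expressed it as a sum over $d$-wave states evaluated numerically. We work at zero energy, where the sum can be done analytically and the $d$-wave pole can be resummed.

Section II introduces the model and the exact relation. Section III evaluates it for weak and moderate dipole interactions. Section IV applies it to Er-Er-Li, and Sec. V concludes. We set $\hbar=r_{\rm vdw}=1$.

## II. Born-Oppenheimer description of the dipolar three-body system

### A. General formulation

We use the model of Ref. [5]. Two identical bosons of mass $M$ interact with a light atom of mass $m$ through a unitary contact interaction. Their relative motion obeys

$$
\left[-\nabla^2-\frac{g}{r^2}-\frac{16}{r^6}+\frac{3a_{dd}}{r^3}W\right]\psi=ME\psi,\qquad W=1-3\cos^2\theta. \tag{1}
$$

The three-body problem has $g=M\Omega^2/2m$ with $\Omega=0.5671\ldots$, and the two-body problem has $g=0$. For three bodies we assume $1/4<g<25/4$, or $1.6\lesssim M/m\lesssim38.8$, so that only the $s$ wave shows the Efimov effect.

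Put $x=2/r^2$ and $\psi=r^{-1/2}\sum_{\ell\ \rm even}U_\ell(x)Y_{\ell0}$. At $E=0$,

$$
L_{\nu_\ell}U_\ell=\epsilon\,w\sum_{\ell'}W_{\ell\ell'}U_{\ell'},\qquad L_\nu=(x\partial_x)^2+x^2-\nu^2, \tag{2}
$$

where

$$
\epsilon=\tfrac34a_{dd},\qquad w=\sqrt{x/2},\qquad \nu_\ell=\tfrac12\sqrt{(\ell+\tfrac12)^2-g}.
$$

For two bodies, $\nu_0=1/4$ and $\nu_2=5/4$. For three bodies, $\nu_0=is/2$ with $s=\sqrt{g-1/4}$. The matrix $W$ couples $\ell$ only to $\ell$ and $\ell\pm2$, with

$$
W_{00}=0,\quad W_{02}=-\frac2{\sqrt5},\quad W_{22}=-\frac47,\quad W_{24}^2=\frac{144}{245}.
$$

We label the solutions of $L_\nu C=0$ by their short-distance phase $\alpha$:

$$
C_\nu(x;\alpha)=\frac{\sin(\alpha+\frac{\pi\nu}2)J_\nu-\sin(\alpha-\frac{\pi\nu}2)J_{-\nu}}{\sin\pi\nu}
\ \xrightarrow{x\to\infty}\ \sqrt{\frac2{\pi x}}\cos\left(x-\frac\pi4-\alpha\right). \tag{3}
$$

The two- and three-body problems share one short-range boundary condition. References [5,7] use a hard wall at $r=R$, that is, at $x=\Phi=2/R^2$. We define $\chi=\Phi+\pi/4$ modulo $\pi$. We also consider the universal limit, denoted $R=0$, in which every $U_\ell$ has the phase $\chi$ as $x\to\infty$. The QDT parameter is then $K^c=\tan\chi$.

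At large distance ($x\to0$), the physical solution has $U_{\ell\ge2}\to0$ and $U_0\propto C_{\nu_0}(x;\chi_{\rm eff})$. We denote this effective phase by $\chi_a$ for two bodies and by $\chi_*$ for three bodies. The small-$x$ form of Eq. (3) gives the familiar expression [10]

$$
a^{\rm (HH)}=\bar a\left[1+\cot\left(\chi_a-\frac\pi8\right)\right],\qquad \bar a=\frac{4\pi}{\Gamma(1/4)^2}. \tag{4}
$$

For a shallow trimer with $E=-\kappa_*^2/M$, only the $1/r^2$ terms matter in the range $1,a_{dd}\ll r\ll1/\kappa_*$. Matching $U_0$ there to the decaying solution $K_{is}(\kappa_*r)$ gives, for large $n$,

$$
\kappa_*=2\exp\left\{\frac1s\left[\arctan\frac{\tan\chi_*}{\tanh(\pi s/4)}+\xi-n\pi\right]\right\},\qquad
\xi=\arg\left[\Gamma(\tfrac{is}2)\Gamma(1+is)\right]. \tag{5}
$$

For $a_{dd}=R=0$, we have $\chi_*=\chi_a=\chi$, and Eqs. (4) and (5) are the formula of Ref. [5]. The renormalized van der Waals universality is the statement that $\chi_*=\chi_a$ also for $a_{dd}\neq0$.

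### B. Exact relation at arbitrary dipole strength

The following construction applies to both problems. Define

$$
(u,v)=\int uv\,d\sigma,\qquad d\sigma=\frac\pi2\,w\,\frac{dx}x,
$$

where the integral runs over $0<x<\Phi$, and $\Phi=\infty$ if $R=0$.

In the $s$ wave, let $F_0=C_{\nu_0}(x;\chi_0)$ satisfy the short-range condition, so that $\chi_0=\chi$ at $R=0$. Let $\tilde F_0=C_{\nu_0}(x;\chi_0+\pi/2)$. For $\ell\ge2$, let $F_\ell=J_{\nu_\ell}$, whose phase is $\chi_\ell=\pi\nu_\ell/2$. We introduce the kernels

$$
Q_0=-\tilde F_0(x_<)F_0(x_>),\qquad Q_{\ell\ge2}=J_{\nu_\ell}(x_<)Y_{\nu_\ell}(x_>), \tag{6}
$$

which act with the measure $d\sigma$. The Bessel Wronskian gives $L_{\nu_\ell}Q_\ell u=wu$.

The kernel $Q_0$ already satisfies the short-range condition. For $\ell\ge2$, the Green's function that does so is $Q_\ell+\tau_\ell^{-1}|F_\ell)(F_\ell|$, with

$$
\tau_\ell=-\frac{J_{\nu_\ell}(\Phi)}{Y_{\nu_\ell}(\Phi)}\quad(R>0),\qquad \tau_\ell=\tan(\chi-\chi_\ell)\quad(R=0). \tag{7}
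$$

We exclude the points at which a non-dipolar state with $\ell\ge4$ lies exactly at threshold, $\tau_\ell=0$. At $R=0$ we also exclude their two limit points, $\chi=\pi/8$ and $5\pi/8$.

Let $G$ be the direct sum of these Green's functions with the $d$-wave pole term $\tau_2^{-1}|F_2)(F_2|$ left out. Separating a pole in this way is the usual channel elimination of resonance theory and multichannel QDT [11,12]. Equation (2) becomes

$$
U=F_0+\beta F_2+\epsilon GWU,\qquad \tau_2\beta=\epsilon(F_2,WU),
$$

where each $F_\ell$ is placed in channel $\ell$. Define the symmetric matrix

$$
T_{ab}=\epsilon\left(F_a,\,W(1-\epsilon GW)^{-1}F_b\right),\qquad a,b\in\{0,2\}. \tag{8}
$$

Then $\epsilon(F_a,WU)=T_{a0}+\beta T_{a2}$, and hence $\beta=T_{02}/(\tau_2-T_{22})$. As $x\to0$, Eq. (6) gives $U_0\to F_0-\epsilon(F_0,WU)\tilde F_0$. Therefore

$$
\boxed{\ \tan(\chi_{\rm eff}-\chi_0)=-T_{00}-\frac{T_{02}^2}{\tau_2-T_{22}}\ } \tag{9}
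$$

Appendix A shows that $GW$ is compact with all partial waves included. Thus $T_{ab}$ has a convergent Taylor series at small $\epsilon$ and is meromorphic in the whole $\epsilon$ plane. Equation (9) holds at every dipole strength, by continuity at the poles. Applied to the two- and three-body problems, it gives the curve $(a^{\rm (HH)},\kappa_*)$ parametrized by $\chi$.

## III. Analytical results

The integrals that we need are evaluated in Appendix B in terms of

$$
H(\lambda,\mu)=\frac{\sqrt\pi}4\,h(\lambda+\mu)h(\lambda-\mu),\qquad h(z)=\frac{\Gamma(\frac14+\frac z2)}{\Gamma(\frac34+\frac z2)}, \tag{10}
$$

$$
S(\mu,\mu';\nu)=\frac4\pi\sum_{n=0}^\infty\frac{\lambda_nH(\lambda_n,\mu)H(\lambda_n,\mu')}{\lambda_n^2-\nu^2},\qquad \lambda_n=\mu+\frac12+2n. \tag{11}
$$

The terms of $S$ approach $\lambda_n^{-3}$. We write $H_{ab}=H(\nu_a,\nu_b)$ and $S_\pm=S(\pm\nu_0,\nu_0;\nu_2)$.

### A. Weak dipole interaction

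Take $R=0$ and $\tau_2\ne0$. To second order, the right-hand side of Eq. (9) is

$$
-\tfrac45\epsilon^2\left[(F_0,Q_2F_0)+(F_0,F_2)^2/\tau_2\right].
$$

The two integrals are listed in Eq. (17) below. With the identity $2\cos^2(\delta+\frac\pi4)\cot\delta=\cot\delta-1-\cos2\delta$, they give

$$
\chi_{\rm eff}=\chi+\frac9{20}a_{dd}^2\Lambda(\chi)+O(a_{dd}^3),\qquad
\Lambda(\chi)=A-B\left[\cot\left(\chi-\frac{\pi\nu_2}2\right)+\frac{\sin2\chi}{\cos\pi\nu_0}\right], \tag{12}
$$

where

$$
B=\frac{H_{20}^2}2,\qquad A=B+\frac{2B\cos\pi\nu_2}{\cos\pi\nu_0-\sin\pi\nu_2}-\frac{S_++S_-}2. \tag{13}
$$

For two bodies, $A=1$ and $B=\bar a^2/4$ exactly. For three bodies, $A$ and $B$ depend only on $M/m$. Eliminating $\chi$ gives the leading correction to the renormalized van der Waals universality:

$$
\boxed{\ \chi_*=\chi_a+\frac9{20}\left(\frac{a_{dd}}{r_{\rm vdw}}\right)^2\left[\Lambda_{\rm 3b}(\chi_a)-\Lambda_{\rm 2b}(\chi_a)\right]+O(a_{dd}^3)\ } \tag{14}
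$$

Here $\chi_a$ is fixed by the measured $a^{\rm (HH)}$ through Eq. (4). For $^{168}$Er-$^6$Li,

$$
\begin{aligned}
\Lambda_{\rm 2b}&=1-0.228\cot(\chi-5\pi/8)-0.323\sin2\chi,\\
\Lambda_{\rm 3b}&=0.682-0.266\cot(\chi-1.042)-0.021\sin2\chi.
\end{aligned}
$$

Equation (14) has three consequences.

First, *the renormalized universality is not exact for any mass ratio in our range.* The three-body index satisfies $0<\nu_2<5/4$, and $B>0$, so the two functions have different poles. Their difference is a nonzero rational function of $\tan\chi$ and vanishes at only finitely many phases. At every other admissible phase, $\tan(\chi_*-\chi_a)$ is a meromorphic function of $a_{dd}$ that is not identically zero. Even beyond perturbation theory, $\chi_*=\chi_a$ can then hold only at isolated dipole strengths.

Second, *it is a good approximation away from the poles because the two shifts largely cancel.* Consider all negative scattering lengths, $-\pi/8<\chi_a<\pi/8$, for Er-Li. Both $\Lambda_{\rm 3b}$ and $\Lambda_{\rm 3b}-\Lambda_{\rm 2b}$ increase on this interval, as follows from $\cos2\chi\ge1/\sqrt2$ and $\csc^2(\chi-5\pi/8)\le2$. Their end values give

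$$
0.73<\Lambda_{\rm 3b}<1.02,\qquad |\Lambda_{\rm 3b}-\Lambda_{\rm 2b}|<0.27.
$$

Renormalizing $a^{\rm (HH)}$ thus removes more than 60% of the second-order shift. At the Er dipole strength, the remaining second-order term changes $\kappa_*$ by at most about 5%.

Third, *there are two distinct $d$-wave resonances.* The pole of $\Lambda_{\rm 2b}$ is the known dimer threshold at $a^{\rm (HH)}=\bar a$ [13]. The pole of $\Lambda_{\rm 3b}$ is a trimer threshold at

$$
a^{\rm (HH)}=\bar a\left[1+\cot\left(\frac{\pi\nu_2}2-\frac\pi8\right)\right],
$$

which is $2.2\,r_{\rm vdw}$ for Er-Li. The scattering lengths of $^{168}$Er ($1.8\,r_{\rm vdw}$) and $^{170}$Er ($2.9\,r_{\rm vdw}$) lie on opposite sides of it. This explains the opposite signs of their deviations.

### B. Two branches near the two-body $d$-wave resonance

Take a hard wall at $\Phi=\Phi_d+\epsilon t$, where $J_{5/4}(\Phi_d)=0$. We assume the generic situation in which no other $\tau_\ell$ of either problem vanishes at $\Phi_d$. Let $\chi_d=5\pi/8+O(R^2)$ be the two-body value of $\chi_0$ at $\Phi_d$, and write $p_{ab}=(F_a,F_b)$.

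To first order in $\epsilon$, the two-body quantities are $\chi_0=\chi_d+\epsilon t$ and $\tau_2=\epsilon t$. We have dropped factors $1+O(R^4)$ in the slopes. Equation (9) gives

$$
\chi_a=\chi_d+\epsilon\left[t-\frac{\frac45p_{02}^2}{t+\frac47p_{22}}\right]+O(\epsilon^2).
$$

For $\chi_a-\chi_d=O(\epsilon)$, this is a quadratic equation for $t$ with two simple real roots. The three-body problem is not resonant here, so $\chi_*=\text{const}+\epsilon t+O(\epsilon^2)$. The two roots therefore have three-body phases that differ by

$$
\chi_*^+-\chi_*^-=\sqrt{\left(\chi_a-\chi_d+\tfrac37p_{22}a_{dd}\right)^2+\tfrac95p_{02}^2a_{dd}^2}+O(a_{dd}^2,\,a_{dd}R^4). \tag{15}
$$

By Eqs. (17) and (19), $p_{02}=(\bar a-R)/2$ and $p_{22}=\Gamma(5/4)^2-R/2$, up to $O(R^2)$. As $R\to0$, the minimum splitting tends to

$$
\frac{3\bar a}{2\sqrt5}\,a_{dd}\simeq0.641\,\frac{a_{dd}}{r_{\rm vdw}},
$$

independently of the mass ratio. In this region, any single-valued formula for $\kappa_*$ in terms of $a^{\rm (HH)}$, $r_{\rm vdw}$, and $a_{dd}$ has a first-order error on at least one branch.

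### C. Moderate dipole interaction

For Er atoms we keep the denominator of Eq. (9) and go one order further. Define

$$
q_{abc}=(F_a,Q_bF_c),\qquad X=(Q_2F_0,Q_2F_0).
$$

Expanding Eq. (8) with the selection rules of $W$ gives

$$
\begin{aligned}
T_{00}&=\tfrac45\epsilon^2\left(q_{020}-\tfrac47\epsilon X\right)+O(\epsilon^4),\\
T_{02}&=-\tfrac2{\sqrt5}\epsilon\left(p_{02}-\tfrac47\epsilon q_{022}\right)+O(\epsilon^3),\\
T_{22}&=-\tfrac47\epsilon p_{22}+\epsilon^2\left[\tfrac45q_{202}+\tfrac{16}{49}q_{222}+\tfrac{144}{245}\left(q_{242}+\frac{p_{24}^2}{\tau_4}\right)\right]+O(\epsilon^3).
\end{aligned} \tag{16}
$$

With these entries, Eq. (9) has an error $O(a_{dd}^4)$ at fixed $\tau_2\ne0$. It also describes both $d$-wave resonances, whose positions it gives with an error $O(a_{dd}^3)$.

Put $\delta=\chi_0-\chi_2$, $\gamma=\chi_2-\chi_4$, and $S_{ab}=S(\nu_2,\nu_a;\nu_b)$. At $R=0$,

$$
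\begin{aligned}
p_{02}&=H_{20}\cos(\delta+\tfrac\pi4),\qquad p_{22}=H_{22}/\sqrt2,\qquad p_{24}=H_{42}\cos(\gamma+\tfrac\pi4),\\
q_{020}&=-A+B\left(1+\cos2\delta+\frac{\sin2\chi_0}{\cos\pi\nu_0}\right),\\
q_{022}&=S_{02}\cos\delta-p_{22}p_{02},\qquad q_{202}=S_{20}+B\cos2\delta,\\
q_{222}&=S_{22}-p_{22}^2,\qquad q_{242}=S_{24}-p_{24}^2\cot(\gamma+\tfrac\pi4),\\
X&=X_0+X_s\sin2\delta+X_c\cos2\delta.
\end{aligned} \tag{17}
$$

The constants $X_{0,s,c}$ are convergent double series specified in Appendix B. Table I lists the values.

**Table I.** Constants in Eq. (17).

| | $H_{20}$ | $A$ | $p_{22}$ | $p_{24}$ | $S_{02}$ | $S_{20}$ | $S_{22}$ | $S_{24}$ | $X_0$ | $X_s$ | $X_c$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| Two bodies | 0.676 | 1 | 0.822 | 0.319 | 0.500 | 0.333 | 0.638 | −0.407 | 0.290 | 0.085 | −0.136 |
| $^{168}$Er$_2\,^6$Li | 0.730 | 0.682 | 1.106 | 0.126 | 0.783 | 0.444 | 1.108 | −0.306 | 0.345 | 0.107 | −0.193 |

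### D. Dependence on the short-range cutoff

For a hard wall, the large-argument expansion of the Bessel functions gives

$$
\chi_0=\chi+\eta_0,\qquad \tau_\ell=\tan(\chi+\eta_\ell-\chi_\ell),\qquad \eta_\ell=\frac{4\nu_\ell^2-1}{16}R^2+O(R^6). \tag{18}
$$

Up to $O(R^3)$, the integrals in Eq. (17) change by (see Appendix C)

$$
\begin{aligned}
\Delta p_{ab}&=-\tfrac R2\cos(\chi_a-\chi_b),\qquad \Delta q_{222}=0,\\
\Delta q_{020}&=-R\sin\delta\,(p_{02}-\tfrac R4\cos\delta),\\
\Delta q_{022}&=-\tfrac R2\sin\delta\,(p_{22}-\tfrac R4),\\
\Delta q_{202}&=-R\cos\delta\,[H_{20}\sin(\delta+\tfrac\pi4)-\tfrac R4\sin\delta],\\
\Delta q_{242}&=-R\sin\gamma\,(p_{24}-\tfrac R4\cos\gamma),\\
\Delta X&=-R(q_{022}\sin\delta+\tfrac12p_{02}^2)+\tfrac{R^2}4(p_{22}\sin^2\delta+p_{02}\cos\delta),
\end{aligned} \tag{19}
$$

with the $R=0$ expressions on the right-hand sides. In particular,

$$
\Lambda\to\Lambda+R\sqrt B\,\left[\cot(\chi-\pi\nu_2/2)-1\right]+O(R^2). \tag{20}
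$$

The linear term does not cancel in Eq. (14), again because the two poles differ. At fixed $a^{\rm (HH)}$, the cutoff error of $\kappa_*$ therefore contains a term of order $a_{dd}^2R$. Without the dipole interaction, the error is of order $R^2$.

## IV. Three-body parameters of Er-Er-Li Efimov states

We use the parameters of Refs. [5,7]. In Bohr radii, $(r_{\rm vdw},a_{dd},a^{\rm (HH)})$ is $(75.5,65.5,68)$ for $^{166}$Er, $(75.8,66.3,137)$ for $^{168}$Er, and $(76.0,67,221)$ for $^{170}$Er. The evaluation has three steps:

1. Obtain $\chi_a$ from Eq. (4).
2. Solve the two-body version of Eq. (9), with Eqs. (16)–(19), for $\chi$.
3. Insert $\chi$ into the three-body version to obtain $\chi_*$, and use Eq. (5).

For $^{166}$Er we keep both branches of Sec. III B. We omit further roots that lie close to the centers of two-body resonances.

Reference [7] used all hard-wall radii between 0.25 and 0.40 that reproduce $a^{\rm (HH)}$. For comparison we set $R=0.3$ in Eqs. (18) and (19), which corresponds to the midpoint of that range in $\Phi$. Nothing is fitted.

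The formulas were evaluated by hand, using four terms of each series and its asymptotic tail. The three-body constants for $^{170}$Er were extrapolated from the two lighter isotopes. The third-order constants $X_{0,s,c}$ of $^{168}$Er were used for all three.

**Table II.** Phases at $R=0.3$, and $10^3\kappa_*r_{\rm vdw}$ for the shallowest state of each series in Table I of Ref. [7].

| Isotope | $\chi_a$ | $\chi$ | $\chi_*$ | Renormalized formula [5] | Coupled channels [7] | This work, $R=0.3$ | This work, $R=0$ |
|---|---|---|---|---|---|---|---|
| $^{166}$Er, lower branch | 2.02 | 1.54 | 1.63 | 4.94 | 4.0–4.1 | **4.1** | 4.0 |
| $^{166}$Er, upper branch | 2.02 | 1.94 | 2.08 | 4.94 | 5.0–5.2 | **5.1** | 5.4 |
| $^{168}$Er | 1.24 | 0.97 | 0.75 | 16.6 | 12–13 | **13.3** | 9.9 |
| $^{170}$Er | 0.85 | 0.61 | 1.13 | 3.16 | 3.5–3.6 | **3.6** | 3.8 |

All four values at $R=0.3$ agree with the coupled-channel results when rounded to the two digits quoted there. Three of them lie at the upper end of the quoted range. The renormalized formula misses the midpoints by about $+22\%$, $-3\%$, $+33\%$, and $-11\%$.

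The last column indicates that the spread over $0.25<R<0.40$ can underestimate the distance to the universal limit, as expected from Eq. (20). Its $^{168}$Er entry is the least certain, because $\tau_2-T_{22}\simeq0.1$ there and the omitted orders are amplified.

Our error estimates are asymptotic in $a_{dd}$. We have not bounded the remainder at the Er value $\epsilon\simeq0.66$, where the accuracy of the truncation is supported by Table II.

## V. Conclusion & Outlook

We have replaced the numerically observed renormalized van der Waals universality by an exact relation, Eq. (9), and evaluated it through third order in the dipole length. The earlier rule works where the two- and three-body phase shifts nearly cancel, and Eq. (14) gives its leading error. The largest deviations in Er-Li come from two different $d$-wave thresholds. The dimer threshold produces the two branches of $^{166}$Er, and the trimer threshold shifts $^{168}$Er and $^{170}$Er in opposite directions.

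The results concern highly excited bosonic states in the Born-Oppenheimer model with an isotropic short-range condition. They do not include finite-energy corrections, non-adiabatic couplings, or the anisotropy of the van der Waals force. Since $\kappa_*a_-$ is a universal constant for highly excited states [7], the corrections carry over inversely to the loss-peak positions $a_-$. A comparison of those peaks in $^{168}$Er-Li and $^{170}$Er-Li would probe the $d$-wave trimer threshold.

## Appendix A: Compactness and large-distance behavior

Let $\rho=\min(1,x)^{1/8}$. We use the Hilbert space with norm

$$
\|\rho U_0\|^2+\|\rho^{-1}U_2\|^2+\sum_{\ell\ge4}\|U_\ell\|^2,
$$

where each norm is that of $L^2(d\sigma)$. The matrix $W$ is bounded, and the $s$ wave couples only to the $d$ wave. It therefore suffices to show that $\rho Q_0\rho$, $\rho^{-1}Q_2\rho^{-1}$, and $G_{\ell\ge4}$ are Hilbert-Schmidt, and that $\|G_\ell\|\to0$.

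All the Bessel solutions are $O(x^{-1/2})$ at infinity, which is square integrable with respect to $d\sigma$. Near zero, $F_0$ and $\tilde F_0$ are $O(x^{-1/4})$, and $Q_{\ell\ge2}=O[(x_</x_>)^{\nu_\ell}]$. These bounds give the Hilbert-Schmidt property.

For large $\nu=\nu_\ell$ we use four facts:

- $J_\nu$ is positive and increasing on $(0,\nu]$.
- $|J_\nu Y_\nu|\le c\,\nu^{-2/3}$ on $(0,\nu]$, by the uniform Airy expansions [14, §10.20].
- $Y_\nu(y)^2\le2/(\pi\sqrt{y^2-\nu^2})$ for $y>\nu$ [15, §13.74].
- $(J_\nu,J_\nu)=O(\nu^{-1/2})$, by Eq. (B1).

Splitting the outer integral at $y=\nu$ gives

$$
\begin{aligned}
\|Q_\ell\|_{\rm HS}^2&=2\int d\sigma(y)\,Y_\nu(y)^2\int_0^yJ_\nu^2\,d\sigma\\
&\le\frac{\pi^2}2\int_0^\nu(J_\nu Y_\nu)^2dy+2(J_\nu,J_\nu)\int_\nu^\infty Y_\nu^2\,d\sigma=O(\nu^{-1/3}).
\end{aligned}
$$

At $R=0$, the pole term has norm $(J_\nu,J_\nu)/|\tau_\ell|=O(\nu^{-1/2})$, since our exclusions imply $\inf_{\ell\ge4}|\tau_\ell|>0$. For $R>0$ and $\nu>\Phi$, its kernel is bounded by $|J_\nu(\Phi)Y_\nu(\Phi)|\to0$ on a domain of finite measure. Hence $GW$ is compact, and $(1-\epsilon GW)^{-1}$ is meromorphic by the analytic Fredholm theorem.

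It remains to check the limit $x\to0$. The bound on $Q_{\ell\ge2}$ gives $U_{\ell\ge2}\to0$. The difference between $U_0$ and $F_0-\epsilon(F_0,WU)\tilde F_0$ is

$$
\epsilon W_{02}\int_0^x\left[\tilde F_0(x)F_0(y)-F_0(x)\tilde F_0(y)\right]U_2(y)\,d\sigma(y).
$$

For three bodies this tends to zero, while $F_0$ and $\tilde F_0$ oscillate with constant amplitude. For two bodies, the integral equation gives $U_0=O(x^{-1/4})$ and then $U_2=O(x^{1/4})$. The difference is then $O(x^{3/4})$, which is smaller than both free solutions $x^{\pm1/4}$. This justifies Eq. (9).

## Appendix B: Evaluation of the integrals

### 1. Single integrals

For ${\rm Re}(\lambda+\mu)>-1/2$, the Weber-Schafheitlin formula [15, §13.41] reads

$$
(J_\mu,J_\lambda)=\frac{\pi^{3/2}}4\,\frac{h(\lambda+\mu)}{\Gamma(\frac34+\frac{\lambda-\mu}2)\Gamma(\frac34-\frac{\lambda-\mu}2)}.
$$

By the reflection formula, this equals $H(\lambda,\mu)\cos[\frac\pi2(\mu-\lambda)+\frac\pi4]$. Since $H$ is even in $\mu$, Eq. (3) yields

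$$
\left(C_\mu(\cdot\,;\alpha),J_\lambda\right)=H(\lambda,\mu)\cos\left(\alpha-\frac{\pi\lambda}2+\frac\pi4\right). \tag{B1}
$$

This gives all the $p_{ab}$.

### 2. Action of the kernels

Each $Q_\ell$ has the form $f(x_<)\tilde f(x_>)$, with $f=C_\nu(\cdot\,;\alpha)$ and $\tilde f=C_\nu(\cdot\,;\alpha+\frac\pi2)$. Here $\alpha=\chi_\ell$ for $\ell\ge2$, and $\alpha=\chi_0+\frac\pi2$ for $\ell=0$.

As in Refs. [6,9], we expand in Bessel functions of shifted order. The Neumann expansion [15, §5.21] gives

$$
wJ_\mu=\sum_{n\ge0}a_nJ_{\lambda_n},\qquad a_n=(-1)^n\frac4\pi\lambda_nH(\lambda_n,\mu)=O(1).
$$

Since $L_\nu J_\lambda=(\lambda^2-\nu^2)J_\lambda$, the series

$$
P=\sum_{n\ge0}\frac{a_n}{\lambda_n^2-\nu^2}J_{\lambda_n}
$$

solves $L_\nu P=wJ_\mu$. It converges locally uniformly. It also converges absolutely in $L^2(d\sigma)$ and $L^2(dx/x)$, because its coefficients are $O(n^{-2})$ and the norms of $J_{\lambda_n}$ are bounded.

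Write $\{u,v\}=x(uv'-u'v)$. Green's identity and the orthogonality relation $\int_0^\infty J_{\lambda_n}J_{\lambda_k}dx/x=\delta_{nk}/(2\lambda_n)$ give

$$
\{J_{\lambda_0},P\}_{x\to\infty}=\frac2\pi H(\lambda_0,\mu)-\frac{a_0}{2\lambda_0}=0.
$$

Thus $P$ has the short-distance phase $\pi\lambda_0/2$.

In every case used here, $\{f,P\}\to0$ as $x\to0$, so $P-QJ_\mu$ is a multiple of $f$. At infinity, $QJ_\mu\simeq(f,J_\mu)\tilde f$. Comparing phases fixes the multiple:

$$
QJ_\mu=P-\cot\left(\frac{\pi\mu}2+\frac\pi4-\alpha\right)(f,J_\mu)\,f. \tag{B2}
$$

Removable singularities are understood by continuity. Pairing Eq. (B2) with $u=C_{\mu'}(\cdot\,;\alpha')$ and using Eq. (B1), we obtain

$$
(u,QJ_\mu)=S(\mu,\mu';\nu)\cos\left(\alpha'-\frac{\pi\mu}2\right)-\cot\left(\frac{\pi\mu}2+\frac\pi4-\alpha\right)(u,f)(f,J_\mu). \tag{B3}
$$

Setting $\mu=\nu_2$ gives $q_{022}$, $q_{202}$, $q_{222}$, and $q_{242}$.

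Equations (3) and (B2) also express $Q_2F_0$ as $\sum_jc_jJ_{\omega_j}$. The orders $\omega_j$ run over $\nu_2$ and $\pm\nu_0+\frac12+2n$, and the $c_j$ are linear in $(\cos\delta,\sin\delta)$. Therefore

$$
X=\sum_{j,k}c_jc_k\,(J_{\omega_j},J_{\omega_k}).
$$

This series converges absolutely, and its three Fourier coefficients in $\delta$ are $X_{0,s,c}$.

### 3. The integral $q_{020}$

Label $C_{\nu_0}(\cdot\,;\alpha)$ by $\vartheta=\alpha-\chi_2+\frac\pi4$. The matrix element $b(\vartheta',\vartheta)$ of $Q_2$ between two such functions is a symmetric bilinear form in $(\cos\vartheta,\sin\vartheta)$. Call its entries $b_{cc}$, $b_{cs}$, and $b_{ss}$.

The functions $J_{\pm\nu_0}$ correspond to $\vartheta_\pm=\pm\frac\pi2\nu_0-\chi_2+\frac\pi4$. With $k_\pm=\cot\vartheta_\pm$, Eq. (B3) reads

$$
b(\vartheta',\vartheta_\pm)=S_\pm\cos(\vartheta'-\vartheta_\pm)-2Bk_\pm\cos\vartheta_\pm\cos\vartheta'.
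$$

The coefficients of $\sin\vartheta'$ and $\cos\vartheta'$ give

$$
b_{ss}+k_\pm b_{cs}=S_\pm,\qquad b_{cc}+b_{cs}/k_\pm=S_\pm-2Bk_\pm.
$$

Eliminating $S_\pm$ leaves two linear equations, whose solution is

$$
b_{cs}=B\left(1+\frac{\sin\pi\nu_2}{\cos\pi\nu_0}\right),\qquad b_{cc}-b_{ss}=-\frac{2B\cos\pi\nu_2}{\cos\pi\nu_0}.
$$

Averaging $b_{ss}+k_\pm b_{cs}=S_\pm$ over the two signs then gives $(b_{cc}+b_{ss})/2=B-A$, with $A$ as in Eq. (13). Setting $\vartheta=\vartheta'=\delta+\frac\pi4$ yields $q_{020}$ in Eq. (17).

These equations also provide a check, since for three bodies they require ${\rm Im}\,S_+=b_{cs}\,{\rm Im}\,k_+$. For $^{168}$Er the series gives $S_+=-0.438-0.305i$, and the right-hand side is $-0.305$.

For two bodies, $H_{20}=\Gamma(3/4)/[2\Gamma(5/4)]=\bar a/\sqrt2$, so $B=\bar a^2/4$. To find $A$, take $\chi_0=-\pi/8$. Then $F_0=J_{-1/4}$, $p_{02}=0$, and $q_{020}=-A$. The Bessel recurrence relation gives

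$$
L_{5/4}\left(w^{-1}J_{3/4}\right)=-w^{-1}\left(x\partial_x+\tfrac34\right)J_{3/4}=-2wJ_{-1/4}.
$$

Both $Q_2J_{-1/4}$ and $-J_{3/4}/(2w)$ solve the same equation and are $o(x^{-1/2})$ at infinity, so they coincide. Hence

$$
A=\frac\pi4\int_0^\infty J_{-1/4}J_{3/4}\frac{dx}x=1,
$$

where we used $\int_0^\infty J_\mu J_\lambda\,dx/x=2\sin[\frac\pi2(\lambda-\mu)]/[\pi(\lambda^2-\mu^2)]$.

## Appendix C: Finite-cutoff corrections

We have $d\sigma=\pi|dr|/r^2$. For two solutions $u$ and $f$ with phases $\alpha_u$ and $\alpha$, Eq. (3) gives at small $r$

$$
uf\,d\sigma=\tfrac12\left[\cos(\alpha_u-\alpha)+\sin(4r^{-2}-\alpha_u-\alpha)+O(r^2)\right]|dr|.
$$

The last two terms contribute $O(R^3)$ when integrated over $0<r<R$. Therefore

$$
(u,f)_R=(u,f)_0-\tfrac R2\cos(\alpha_u-\alpha)+O(R^3).
$$

In a double integral with the kernel $f(x_<)\tilde f(x_>)$, the wall removes the region $x_>>\Phi$. To the same accuracy,

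$$
\Delta(u,Qv)=-\frac12\int_0^R\left[(u,f)_r\sin(\alpha_v-\alpha)+(v,f)_r\sin(\alpha_u-\alpha)\right]dr.
$$

This gives all the $\Delta q$ in Eq. (19).

For $X$, let $Z=Q_2F_0$ be defined with the wall at $R$. Moving the wall changes $Z$ at the averaged rate $\partial_RZ=-\frac12F_2\sin\delta$. At the wall itself, $Z=p_{02}(R)Y_{\nu_2}$. Up to terms whose integral is $O(R^3)$,

$$
\partial_RX=-q_{022}(R)\sin\delta-\tfrac12p_{02}(R)^2.
$$

Integrating this equation gives the last line of Eq. (19).

## References

[1] V. Efimov, Nucl. Phys. A **210**, 157 (1973).

[2] P. Naidon and S. Endo, Rep. Prog. Phys. **80**, 056001 (2017).

[3] Y. Wang, J. Wang, J. P. D'Incao, and C. H. Greene, Phys. Rev. Lett. **109**, 243201 (2012).

[4] S. Häfner *et al.*, Phys. Rev. A **95**, 062708 (2017).

[5] K. Oi, P. Naidon, and S. Endo, arXiv:2404.02441 (2024).

[6] B. Gao, Phys. Rev. A **58**, 1728 (1998); **64**, 010701 (2001).

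[7] K. Oi and S. Endo, arXiv:2506.07721 (2025).

[8] Y. Ohishi, K. Oi, and S. Endo, arXiv:2601.19517 (2026).

[9] R. Du, R. Qi, and P. Zhang, arXiv:2207.09377 (2022).

[10] G. F. Gribakin and V. V. Flambaum, Phys. Rev. A **48**, 546 (1993).

[11] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).

[12] M. J. Seaton, Rep. Prog. Phys. **46**, 167 (1983).

[13] B. Gao, Phys. Rev. A **62**, 050702 (2000).

[14] *NIST Digital Library of Mathematical Functions*, Chap. 10.

[15] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).
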